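\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\re}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle_Q}
\newcommand{\bav}[1]{\big\langle #1\big\rangle_Q}
\DeclareMathOperator{\osc}{osc}

\allowdisplaybreaks

\begin{document}

\title[Sharp weighted estimates by summation by parts]
{Sharp weighted estimates for Haar shifts by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25}
\keywords{$A_p$ weights, Haar shift operators, Hilbert transform, Riesz
transforms, Beurling--Ahlfors operator, bilinear maximal function}

\begin{abstract}
We give a short proof that Haar shift operators, the Hilbert and Riesz
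transforms and the Beurling--Ahlfors operator satisfy
\[ \|T\|_{L^2(w)}\le C_T\,[w]_{A_2}. \]
For Haar shifts the proof consists of the Cauchy--Schwarz inequality,
one summation by parts and Doob's maximal inequality. It uses no
stopping cubes, sparse families, Calder\'on--Zygmund decomposition or
prior estimate for the operator, and its constant does not depend on
the dimension. The singular integrals and the sharp $L^p(w)$ bounds are
treated directly, without quoting a representation or extrapolation
theorem.
\end{abstract}


\maketitle

\section{Introduction}

Let $\av{f}$ be the mean of $f$ over a cube $Q\subset\re^n$. For
$1<p<\infty$, a weight $w$ is in the class $A_p$ if
\[ [w]_{A_p}=\sup_Q\,\av{w}\av{w^{1-p'}}^{p-1}<\infty. \]
Hunt, Muckenhoupt and Wheeden~\cite{HMW} showed that these are the
weights for which the Hilbert transform is bounded on $L^p(w)$. The
optimal quantitative form of this result is
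\begin{equation}\label{eq:Ap}
\|T\|_{L^p(w)}\le C_{T,p}\,[w]_{A_p}^{\max\left(1,\frac1{p-1}\right)}.
\end{equation}
The central case $p=2$ was settled with Bellman functions, by
Wittwer~\cite{W} for martingale transforms, by Petermichl and
Volberg~\cite{PV} for the Beurling--Ahlfors operator, and by
Petermichl~\cite{P07,P08} for the Hilbert and Riesz transforms. Lacey,
Petermichl and Reguera~\cite{LPR} treated all Haar shifts by means of a
two-weight testing theorem. Cruz-Uribe, Martell and P\'erez~\cite{CMP}
then found a much simpler proof, based on a weak $(1,1)$ inequality and
Lerner's local oscillation formula. Their theorem is the subject of this
note. It was extended to all Calder\'on--Zygmund operators by
Hyt\"onen~\cite{H}.

The simplest proofs that we know go through sparse domination.
Lacey~\cite{La}, Lerner~\cite{Le16}, and Lerner and Ombrosi~\cite{LO}
start from weak type inequalities for the operator or an associated
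maximal operator, select cubes covering an exceptional set, and iterate.
Culiuc, Di Plinio and Ou~\cite{CDO} start from the $L^2$ bound for a
shift, construct stopping cubes for a pair of functions $f,g$, and make
a Calder\'on--Zygmund decomposition of both functions on each such cube.
The resulting sparse form is then estimated as in~\cite{CMP}.

The proof below decomposes neither the family of cubes nor the functions
into good and bad parts, and it needs no unweighted theory of the
operator. Let $f_k,g_k$ be the dyadic averages of $f,g\ge0$ at scale
$2^{-k}$, and let $u_k=(f_kg_k)^{1/4}$. We show that this scale
contributes at most $C\int u_k^3(u_k-u_{k+m})$ to the bilinear form of a
shift involving $m$ generations. Once $u_k^3$ is replaced by its running
maximum, summation by parts bounds the total by $Cm\int\sup_k f_kg_k$.
The weighted estimate for this integral takes a few lines.

We use the definitions of~\cite{CMP,LPR}. By a dyadic grid we mean a
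family $\D=\D^{r,s}$ consisting of the cubes $r(s+Q)$, where $Q$ runs
over the standard dyadic cubes and $r>0$, $s\in\re^n$ are fixed. Its
cubes of side $r2^{-k}$ form the generation $\D_k$. A Haar function
$h_Q$ is supported on $Q$, is constant on each child of $Q$, has
integral zero, and satisfies $|h_Q|\le|Q|^{-1/2}$. A Haar shift operator
of index $\tau\ge0$ on $\D$ is
\begin{equation}\label{eq:shift}
H_\tau f=\sum_{Q\in\D}\
\sum_{\substack{Q',Q''\in\D,\ Q',Q''\subset Q\\ |Q'|,|Q''|\ge2^{-\tau n}|Q|}}
a_{Q',Q''}\,\langle f,h_{Q'}\rangle\,h_{Q''},
\end{equation}
where $\langle f,g\rangle=\int fg\,dx$ and the coefficients, which may
also depend on $Q$, satisfy
\[ |a_{Q',Q''}|\le A\,\frac{|Q'|^{1/2}|Q''|^{1/2}}{|Q|} \]
for some constant $A$. In~\cite{CMP} the operator is also assumed to be
bounded on $L^2$. Here this, like the weak convergence of the series
over $Q$, is a by-product of the proof.

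\begin{theorem}\label{thm:main}
Every Haar shift operator $H_\tau$ and every $w\in A_2$ satisfy
\[ \|H_\tau\|_{L^2(w)}\le 512\,A\,(\tau+1)^3\,[w]_{A_2}. \]
If $T$ is the Hilbert transform, a Riesz transform or the
Beurling--Ahlfors operator, then $\|T\|_{L^2(w)}\le C_n[w]_{A_2}$.
\end{theorem}

A factor $(\tau+1)^2$ in the constant only counts the possible sizes of
$Q'$ and $Q''$ in~\eqref{eq:shift}. When these are fixed relative to
$Q$, the proof gives linear growth in $\tau$, as in~\cite{T,CDO}. An
application of Jensen's inequality gives the other exponents.

\begin{corol}\label{cor:Ap}
All the operators in Theorem~\ref{thm:main} satisfy~\eqref{eq:Ap} for
$1<p<\infty$ and $w\in A_p$. For $H_\tau$ the constant depends only on
$A$, $\tau$ and $p$.
\end{corol}

Several ingredients come from earlier work. The closest in spirit is
that of Treil~\cite{T}. He reduces a shift to the same products of
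oscillations as we do, and bounds them by the gap in Jensen's inequality
for a Bellman function. His function has six variables and is obtained
from Wittwer's weighted theorem. Here its place is taken by
$(xy)^{1/4}$. The concavity of such powers was used by
Beznosova~\cite{B} and by Nazarov and Volberg~\cite{NV}, who apply it to
the averages of $w$ and $w^{-1}$ rather than to those of $f$ and $g$.
Summation by parts against a running maximum is familiar from proofs of
martingale inequalities; see~\cite{ABPST}. Bounds by $\int\sup_kf_kg_k$
are known to be equivalent to sparse form bounds (see
\cite[Section~2]{LN}), and Lerner~\cite{Le26} recently derived a
one-sided bound of this kind from sparse domination. The last step, with
two weighted maximal operators, is the idea of~\cite{CMP}. What we
believe to be new is the proof of Theorem~\ref{thm:osc} below, which
replaces the whole sparse construction. That construction does give more
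in other directions: we do not treat pointwise bounds, maximal
truncations or general Calder\'on--Zygmund operators.

Section~\ref{sec:osc} contains the oscillation inequality, and
Section~\ref{sec:operators} applies it to the operators. Weights appear
only in Section~\ref{sec:proof}, where Theorem~\ref{thm:main} and
Corollary~\ref{cor:Ap} are proved.

\section{Products of mean oscillations}\label{sec:osc}

Fix a dyadic grid $\D$ and an integer $m\ge1$. For locally integrable
$f$, let $f_k$ be the function equal to $\av f$ on each $Q\in\D_k$, and
put
\[ \osc_m(f,Q)=\bav{|f_{k+m}-f_k|},\qquad Q\in\D_k. \]
The dyadic bilinear maximal function is
\[ \M_\D(f,g)(x)=\sup_{x\in Q\in\D}\av{|f|}\av{|g|}. \]

We first work on a single cube. The inequality~\eqref{eq:hellinger}
below is Le~Cam's classical comparison of the total variation and
Hellinger distances.

\begin{lemma}\label{lem:cube}
Let $F,G\ge0$ be integrable on $Q$, and let $u=(\av F\av G)^{1/4}$. Then
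\[ \bav{|F-\av F|}\,\bav{|G-\av G|}\le 8u^3\,\bav{u-(FG)^{1/4}}, \]
and the last average is non-negative.
\end{lemma}

\begin{proof}
If $u=0$, then $F$ or $G$ vanishes almost everywhere and both claims are
trivial. Otherwise, by homogeneity in $F$ and in $G$, we may take
$\av F=\av G=1$. Let $a=\av{\sqrt F}$ and $b=\av{\sqrt G}$, so that
$a,b\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hellinger}
\begin{split}
\bav{|F-1|}^2&\le\bav{(\sqrt F+1)^2}\,\bav{(\sqrt F-1)^2}\\
&=(2+2a)(2-2a)\le8(1-a),
\end{split}
\end{equation}
and likewise for $G$. Using $xy\le(x^2+y^2)/2$ twice, we get
\[ \bav{|F-1|}\bav{|G-1|}\le8\Big(1-\frac{a+b}2\Big)
\le8\,\bav{1-(FG)^{1/4}}. \qedhere \]
\end{proof}

Now we sum over all cubes.

\begin{theorem}\label{thm:osc}
If $f,g\ge0$ are locally integrable, then
\[ \sum_{Q\in\D}|Q|\,\osc_m(f,Q)\,\osc_m(g,Q)
\le8m\int_{\re^n}\M_\D(f,g)\,dx. \]
\end{theorem}

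\begin{proof}
Let $u_k=(f_kg_k)^{1/4}$ and $U=\sup_ku_k$. Then $U^4=\M_\D(f,g)$, which
we may assume to be integrable. It is enough to sum over the generations
$|k|\le N$, for an arbitrary $N$. Put
\[ c_k=\max_{-N\le j\le k}u_j^3\quad(k\ge-N),\qquad c_k=0\quad(k<-N). \]
The functions $c_k$ increase with $k$ and are at most $U^3$.

Let $Q\in\D_k$, $|k|\le N$, and apply Lemma~\ref{lem:cube} to
$F=f_{k+m}$ and $G=g_{k+m}$. On $Q$ the function $c_k$ is constant and
at least $u_k^3$. As the last average in the lemma is non-negative, it
follows that
\begin{equation}\label{eq:local}
|Q|\,\osc_m(f,Q)\,\osc_m(g,Q)\le8\int_Qc_k\,(u_k-u_{k+m})\,dx.
\end{equation}
At each point where $U$ is finite, we sum by parts and discard the
boundary terms $-c_{k-m}u_k\le0$, $N<k\le N+m$:
\begin{equation}\label{eq:parts}
\begin{split}
\sum_{|k|\le N}c_k\,(u_k-u_{k+m})
&\le\sum_{|k|\le N}(c_k-c_{k-m})\,u_k\\
&\le U\,(c_N+\dots+c_{N-m+1})\le m\,U^4.
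\end{split}
\end{equation}
Adding the inequalities~\eqref{eq:local} and using~\eqref{eq:parts}
proves the theorem.
\end{proof}

\section{Bilinear estimates for the operators}\label{sec:operators}

Given a bounded function $K$ supported on $Q\times Q$, we write
\[ K[f,g]=\iint K(x,y)f(y)g(x)\,dy\,dx. \]
We call $K$ a \emph{kernel of depth $m$} on $Q\in\D_k$ if
\begin{enumerate}
\item[(a)] $K$ is constant on $R\times R'$ whenever $R,R'\in\D_{k+m}$;
\item[(b)] $K$ has integral zero in each variable separately;
\item[(c)] $|K|\le|Q|^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem:kernels}
For each $Q\in\D$ let $K_Q$ be a kernel of depth $m$ on $Q$. Then for
all locally integrable, complex-valued $f$ and $g$,
\[ \sum_{Q\in\D}|K_Q[f,g]|\le128\,m\int_{\re^n}\M_\D(f,g)\,dx. \]
\end{lemma}

\begin{proof}
Let $Q\in\D_k$. By (a) and then (b),
\[ K_Q[f,g]=K_Q[f_{k+m},g_{k+m}]=K_Q[f_{k+m}-f_k,\,g_{k+m}-g_k], \]
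so (c) gives $|K_Q[f,g]|\le|Q|\osc_m(f,Q)\osc_m(g,Q)$. For $f,g\ge0$,
Theorem~\ref{thm:osc} now yields the claim with constant $8m$. In
general, take the positive and negative parts of the real and imaginary
parts of $f$ and $g$. These are dominated by $|f|$ and $|g|$
respectively, and they form sixteen pairs.
\end{proof}

The term of~\eqref{eq:shift} belonging to $Q$ has the kernel
\[ \sum_{Q',Q''}a_{Q',Q''}\,h_{Q'}(y)\,h_{Q''}(x). \]
Each summand satisfies (a) with $m=\tau+1$, satisfies (b), and is
bounded by $A/|Q|$. At any point $(x,y)$ at most $(\tau+1)^2$ summands
are non-zero. The sum is therefore $A(\tau+1)^2$ times a kernel of depth
$\tau+1$, and Lemma~\ref{lem:kernels} gives
\begin{equation}\label{eq:shift-M}
|\langle H_\tau f,g\rangle|\le128\,A\,(\tau+1)^3\int_{\re^n}\M_\D(f,g)\,dx.
\end{equation}
The series over $Q$ on the left converges absolutely whenever the right
side is finite.

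This is all that is needed for Haar shifts. For the singular integrals
we combine Calder\'on's reproducing formula with Petermichl's
idea~\cite{P00} of averaging over grids.

\begin{lemma}\label{lem:singular}
Let $T$ be the Hilbert transform, a Riesz transform or the
Beurling--Ahlfors operator. If $f$ and $g$ are bounded and compactly
supported, then
\[ |\langle Tf,g\rangle|\le C_n\sup_\D\int_{\re^n}\M_\D(f,g)\,dx, \]
where the supremum is over all dyadic grids.
\end{lemma}

\begin{proof}
Fix a smooth, real, radial function $\varphi\not\equiv0$ supported in
$\{|x|<1/2\}$. Its Fourier transform has the form
$\int\varphi(x)e^{-ix\cdot\xi}dx=\phi(|\xi|)$ with $\phi$ real. For the
$j$-th Riesz transform (the Hilbert transform if $n=1$), take
$\alpha=\partial_j\varphi$ and $\beta=\Delta\varphi$. For the
Beurling--Ahlfors operator, take
$\alpha=\beta=(\partial_1-i\partial_2)\varphi$ and identify $\xi$ with
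$\xi_1+i\xi_2$. In the two cases,
$\int_0^\infty\widehat\alpha(t\xi)\widehat\beta(t\xi)\,dt/t$ equals
\[ -i\,\frac{\xi_j}{|\xi|}\int_0^\infty t^2\phi(t)^2\,dt
\qquad\text{and}\qquad
-\frac{\bar\xi}{\xi}\int_0^\infty t\,\phi(t)^2\,dt. \]
This is the multiplier of $T$ times a constant $c\ne0$, and the
truncated integrals are bounded by $|c|$.

For the cube $Q=Q(z,t)$ with center $z$ and side $t$, define
\[ K_Q(x,y)=\frac1{|Q|}\,\alpha\Big(\frac{x-z}t\Big)\,
\beta\Big(\frac{z-y}t\Big). \]
The operator with multiplier $\widehat\alpha(t\xi)\widehat\beta(t\xi)$
has the kernel $t^{-n}\int K_{Q(z,t)}\,dz$. Hence, by Plancherel's
theorem and dominated convergence,
\[ c\,\langle Tf,g\rangle=\lim_{N\to\infty}\int_{2^{-N}}^{2^N}
\frac1{t^n}\int_{\re^n}K_{Q(z,t)}[f,g]\,dz\,\frac{dt}t. \]
Write $t=r2^{-k}$ with $1\le r<2$ and $-N<k\le N$. As $s$ runs over a
cube of side $2^{-k}$, the centers of the cubes in $\D^{r,s}_k$ cover
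$\re^n$ exactly once, with $dz=r^n\,ds$. Since $[0,2^N)^n$ consists of
$2^{(N+k)n}$ such cubes, the expression under the limit equals
\[ \int_1^2\frac1{2^{Nn}}\int_{[0,2^N)^n}\ \sum_{-N<k\le N}\
\sum_{Q\in\D^{r,s}_k}K_Q[f,g]\ ds\,\frac{dr}r. \]

It remains to bound $\sum_{Q\in\D}|K_Q[f,g]|$ for a single grid. The
function $K_Q$ is supported on $Q\times Q$ and satisfies (b). For
$Q\in\D_k$ and $m\ge0$, let $K_Q^m$ be obtained by averaging $K_Q$ over
each set $R\times R'$ with $R,R'\in\D_{k+m}$. Then $K_Q^m$ satisfies (a)
and (b), and $K_Q^0=0$. Since $\alpha$ and $\beta$ are bounded and
Lipschitz, $|K_Q-K_Q^m|\le C_n2^{-m}/|Q|$. Thus
\[ K_Q=\sum_{m\ge1}(K_Q^m-K_Q^{m-1}) \]
with uniform convergence, and the $m$-th term is $C_n2^{-m}$ times a
kernel of depth $m$. By Lemma~\ref{lem:kernels},
\[ \sum_{Q\in\D}|K_Q[f,g]|\le C_n\Big(\sum_{m\ge1}m2^{-m}\Big)
\int_{\re^n}\M_\D(f,g)\,dx. \qedhere \]
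\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a grid $\D$ and a weight $v$, let
\[ M_vh(x)=\sup_{x\in Q\in\D}\frac{\av{|h|v}}{\av v}. \]
Doob's inequality for the measure $v\,dx$ (see
\cite[Section~3.2]{HNVW}) states that
\begin{equation}\label{eq:doob}
\|M_vh\|_{L^p(v)}\le p'\,\|h\|_{L^p(v)},\qquad1<p<\infty.
\end{equation}
For any weights $\sigma,w$ and any $Q\in\D$, the definition gives
\begin{equation}\label{eq:factor}
\av{|f|}\av{|g|}\le\av\sigma\av w\,\inf_Q\Phi,
\qquad \Phi=M_\sigma(f/\sigma)\,M_w(g/w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma=w^{-1}$. By~\eqref{eq:factor},
$\M_\D(f,g)\le[w]_{A_2}\Phi$. Since $\sigma^{1/2}w^{1/2}=1$, the
Cauchy--Schwarz inequality and~\eqref{eq:doob} show that, for every
grid,
\begin{align*}
\int_{\re^n}\M_\D(f,g)\,dx
&\le[w]_{A_2}\,\|M_\sigma(f/\sigma)\|_{L^2(\sigma)}\,
\|M_w(g/w)\|_{L^2(w)}\\
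&\le4\,[w]_{A_2}\,\|f\|_{L^2(w)}\,\|g\|_{L^2(\sigma)}.
\end{align*}
Insert this in~\eqref{eq:shift-M} and in Lemma~\ref{lem:singular}. The
space $L^2(\sigma)$ is dual to $L^2(w)$ under $\langle\cdot,\cdot\rangle$,
and bounded functions of compact support are dense in both, so the
theorem follows.
\end{proof}

Moen~\cite{M} showed that extrapolation can be avoided for sparse
operators. The same is true here.

\begin{proof}[Proof of Corollary~\ref{cor:Ap}]
Take $\sigma=w^{1-p'}$ and $B=[w]_{A_p}^{\max(1,1/(p-1))}$. Note that
\[ \sigma w=\sigma^{2-p}=w^{2-p'}=\sigma^{1/p}w^{1/p'}. \]
If $p\ge2$, then $\av\sigma\av w\le B\av\sigma^{2-p}$. If $p\le2$, then
$\av\sigma\av w\le B\av w^{2-p'}$. Non-positive powers are convex, so in
both cases Jensen's inequality gives
\[ \av\sigma\av w\le B\,\bav{\sqrt{\sigma w}}^2. \]
Together with~\eqref{eq:factor}, this shows that
$\M_\D(f,g)\le B\,\big(M_1\sqrt{\Phi\sigma w}\,\big)^2$, where $M_1$ is
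the maximal operator for the weight $v=1$. Apply~\eqref{eq:doob} to
$M_1$ on $L^2$, then H\"older's inequality, and then~\eqref{eq:doob} to
$M_\sigma$ on $L^p(\sigma)$ and to $M_w$ on $L^{p'}(w)$:
\begin{align*}
\int_{\re^n}\M_\D(f,g)\,dx
&\le4B\int_{\re^n}M_\sigma(f/\sigma)\,\sigma^{1/p}\,
M_w(g/w)\,w^{1/p'}\,dx\\
&\le4pp'B\,\|f\|_{L^p(w)}\,\|g\|_{L^{p'}(\sigma)}.
\end{align*}
As $L^{p'}(\sigma)$ is dual to $L^p(w)$, we conclude as before.
\end{proof}

\end{document}
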